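# Proof of Resonance-Induced Global Diffusion in a Three-Dimensional Time-Periodic Navier–Stokes Flow

Claude

*Autonomous unpublished manuscript*

We prove that passive particles diffuse globally in the flow between two concentric rotating spheres whose axis is rocked periodically through a small angle $\alpha$. The result holds for the exact Navier–Stokes solution, at fixed period, when $Re^{\gamma}\le\alpha\ll Re^{1/2}$ for some $\gamma>1/2$. Until it nears a vortex core, the adiabatic invariant of a deterministic trajectory converges to a diffusion process whose coefficient we find in closed form. At a tuned period this gives asymptotically space-filling trajectories and, with a vanishingly small molecular diffusivity, complete mixing at a rate independent of both that diffusivity and $Re$.

Stirring a viscous fluid, whether in a microfluidic device or an industrial mixer, is hindered by invariant surfaces that particles cannot cross. In a nearly integrable plane flow most of these barriers survive. In three-dimensional flows with two slow actions and one fast angle, resonances are believed to remove them, so that a very weak perturbation can carry a particle across the whole vessel.

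Piro and Feingold found this resonance-induced diffusion in volume-preserving maps [1]. Cartwright, Feingold, and Piro then observed it numerically in an approximate model of spherical Couette flow with a switching axis [2], and Solomon and Mezić studied it in a cellular flow [3]. Building on the theory of a single passage through resonance [4], Vainchtein, Neishtadt, and Mezić described such mixing by a diffusion equation [5], and Vainchtein, Widloski, and Grigoriev predicted essentially complete mixing at special frequencies [6]. These theories treat the phases at successive passages as random. On the rigorous side, Dolgopyat proved a law of large numbers for repeated passages [7], and Blumenthal, De Simoi, and Zhang proved a central limit theorem for a standard map that models them [8]. Recent work of Dolgopyat, Fayad, and Okunev treats periodically repeated, randomly chosen surface maps [9]. We know of no proof of resonance-induced diffusion for a fluid flow. This Letter gives one, both for the model of Ref. [2] and for the full Navier–Stokes equations.

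The mechanism is easiest to see in a map. To leading order, a passage through resonance followed by a flight to the next one acts on the adiabatic invariant $h$ and a phase $\chi$ as

$$h'=h+\lambda J(h)\sin\chi,\qquad \chi'=\chi+\Theta(h')/\varepsilon. \tag{1}$$

If $\varepsilon\ll\lambda\ll1$, the kick tilts a circle of constant $h$, and the twist winds it into many almost horizontal turns. Each turn carries an almost uniform density, so the next phase is almost independent of the past. This fails near the folds of the curve and the zeros of $\Theta'$, but incompressibility makes visits there rare during the $\lambda^{-2}$ steps needed to diffuse. This is the method of standard pairs [7,8]. To use it we must extract such a map from the fluid equations with control of its derivative, including near the walls, the poles, and the separatrix between the vortices.

The fluid fills the shell $\eta\le r\le1$. We write $z=\cos\theta$ and $\varepsilon=Re$. The spheres turn with $T$-periodic angular speeds about the axis $\mathbf n=\mathbf e_3\cos\alpha m(t)+\mathbf e_1\sin\alpha m(t)$, where $m$ is $T$-periodic. The Stokes flow is $\omega\,\mathbf n\times\mathbf x$, with $\omega=a_1(t)+a_2(t)/r^3$. For smooth protocols we take $\mathbf v$ to be the $T$-periodic no-slip solution of

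$$\varepsilon(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)=-\nabla p+\nabla^2\mathbf v,\qquad\nabla\cdot\mathbf v=0 \tag{2}$$

that continues the Stokes flow. For piecewise constant protocols we take the model of Ref. [2], which adds to the Stokes flow the first-order secondary flow about $\mathbf n(t)$. Only $\varepsilon$ and $\alpha$ will vary.

Let $\langle\cdot\rangle$ denote the time average. At $\alpha=0$ the azimuthal vorticity equation gives the mean secondary flow the stream function $\varepsilon H$, where

$$H=f(r)\,z(1-z^2),\qquad\Big(\frac{d^2}{dr^2}-\frac6{r^2}\Big)^2f=r^2\frac{d\langle\omega^2\rangle}{dr}, \tag{3}$$

and $f=f'=0$ on both walls. The function $f$ is rational. In the slow time $\tau=\varepsilon t$ this flow is $dr/d\tau=-H_z/r^2$, $dz/d\tau=H_r/r^2$. For an integer $k$, define the detuning $\Omega(r)=\langle\omega\rangle-2\pi k/T$. We assume:

(a) $d\langle\omega^2\rangle/dr\ne0$ on $[\eta,1]$.

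(b) $\Omega$ has a simple zero $r_*\in(\eta,1)$, and $|\Omega|T<\pi/2$ on $[\eta,1]$.

(c) $b=\big\langle m(t)\,\omega(r_*,t)\exp\big(i\int_0^t\omega(r_*,t')\,dt'\big)\big\rangle\neq0$.

Condition (a) gives one vortex in each hemisphere. Indeed, with $\partial=r\,d/dr$, the operator in Eq. (3) is $r^{-4}(\partial+2)(\partial-3)(\partial-5)\partial$. By Rolle's theorem $f'$ has at most three zeros counted with multiplicity. These are the two walls and one radius $r_c$, that of the vortex centers.

We call the flow *tuned* if $r_*=r_c$. For example, take unequal constant speeds of the same sign, the larger at most $5/4$ of the smaller. With $T=2\pi/|\omega(r_c)|$ and any $m$ having a nonzero first harmonic, the flow is tuned and satisfies (a)–(c).

The tori $H=h$ with $0<|h|<h_*=2|f(r_*)|/(3\sqrt3)$ cross the resonant sphere $r=r_*$ twice. Let $P(h)$ be their slow period, so that the volume element between tori is $2\pi P\,dh$. Define

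$$D(h)=\frac{\pi|b|^2r_*^2|f(r_*)|}{2|\Omega'(r_*)|}\;w(3w^2-2)\sqrt{4-3w^2},\qquad w^3-w=\Big|\frac h{f(r_*)}\Big|, \tag{4}$$

with $1\le w\le2/\sqrt3$. Both $P$ and $1/D$ are integrable. By *the limiting diffusion* we mean the process on $[-h_*,h_*]$ with generator

$$\mathcal Lg=P^{-1}(Dg')' \tag{5}$$

that is reflected at the ends and spends zero time at $0$ and $\pm h_*$. Since $D(0)>0$, it passes between the hemispheres.

**Theorem.** *Assume (a)–(c). There is a $\gamma>1/2$ such that the following hold when $\varepsilon\to0$ with $\alpha\ge\varepsilon^\gamma$ and $\lambda=\alpha/\sqrt\varepsilon\to0$. Give the initial position any fixed probability density, and put $H_s=H(\mathbf x(s/\alpha^2))$.*

*(i) Let $\dot{\mathbf x}=\mathbf v$, let $h_1<h_*$, and let the density be supported in $|H|<h_1$. Then the process $H_s$, stopped on reaching $\pm h_1$, converges in law to the limiting diffusion stopped there.*

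*(ii) Let the flow be tuned, and add a molecular diffusivity $\kappa$ with $\varepsilon^{1/\sqrt\lambda}\le\kappa\le\varepsilon^9$ and reflecting walls. Then $H_s$ converges in law to the limiting diffusion, with no stopping.*

*(iii) Let $F$ be continuous on the shell, and let $\hat F(h)$ be its mean over $H=h$ with weight $d\tau\,d\phi$. In case (ii), and in case (i) up to the stopping time,*

$$\alpha^2T\sum_{nT\le s/\alpha^2}\big[F-\hat F\circ H\big](\mathbf x(nT))\to0\quad\text{in probability.} \tag{6}$$

For the proof, put $\delta=\sqrt\varepsilon$, fix $h_2\in(h_1,h_*)$, and restrict $s$ to a bounded interval. The symbol $\Lambda$ stands for various bounds $C\lambda^{-p}$, with $p$ depending only on the geometry and the protocol. Since $\lambda\ge\varepsilon^{\gamma-1/2}$, taking $\gamma$ close to $1/2$ makes each of the finitely many quantities $\Lambda\delta^{1/2}$ below $o(\lambda^2)$. By approximation in $L^1$ we may suppose the initial density bounded. Incompressibility preserves this bound for all time, with or without molecular diffusion.

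We first remove the time dependence. Both velocity fields have an expansion [10]

$$\mathbf v=\sum_{2j+l\le6}\varepsilon^j\alpha^l\,\mathbf v_{jl}(\mathbf x,t)+O(\delta^7), \tag{7}$$

with the error measured in $C^1$ in space. The coefficients are smooth in space, solenoidal, and tangent to the walls, and $\mathbf v_{jl}$ has azimuthal harmonics $|n|\le l$. Those with $j=0$ are *rigid*, meaning of the form $\mathbf c(r,t)\times\mathbf x$. Rigid fields form a Lie algebra and have $|n|\le1$.

Replace $\phi$ by $\phi-\int_0^t(\omega-\Omega)\,dt'$. This change is periodic and makes the leading term $\Omega\partial_\phi$. A term $Q\propto e^{i(n\phi+2\pi qt/T)}$ with $q\ne0$ is then removed by the time-one map of the solenoidal field

$$\frac Q{i\mu}-\frac{Q\Omega}{\mu^2}\,\partial_\phi,\qquad\mu=n\Omega+\frac{2\pi q}T,$$

where $Q\Omega$ is the derivative of $\Omega$ along $Q$. Proceeding order by order, we meet only $|n|\le4$, so (b) keeps $\mu$ away from zero. The velocity becomes $X+R$, where $R=O(\delta^7)$ in $C^1$ and

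$$X=\Omega\partial_\phi+K+\varepsilon W+O(\lambda\delta^3) \tag{8}$$

is steady, smooth, and solenoidal. Here $W$ is axisymmetric with stream function $H$. The field $K=O(\alpha)$ is rigid, and on $r=r_*$ it satisfies

$$Kz=\alpha\sqrt{1-z^2}\,\mathrm{Im}(be^{i\phi})+O(\alpha^2). \tag{9}$$

Next we average over $\phi$ in a way that remains valid across the resonance. Use $\Omega$ as the radial coordinate and put $\rho=(\Omega^2+\delta^2)^{1/2}$. Measure fields and their derivatives in the metric $d\Omega^2/\rho^2$ plus the round metric of the sphere. Let $\mathcal O_j$ be the class of fields that are $O(\delta^j\rho^{1-j})$ together with each derivative. The four terms of Eq. (8) lie in $\mathcal O_0$, $\lambda\mathcal O_1$, $\mathcal O_2$, and $\lambda\mathcal O_3$.

Given a solenoidal $Y=\sum_{n\neq0}Y_n\in\lambda\mathcal O_j$ with $[\partial_\phi,Y_n]=inY_n$, put $\nu(\Omega)=\Omega/\rho^2$ and

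$$G=\sum_{n\ne0}\Big(\frac{\nu Y_n}{in}+\frac{\nu'\,(Y_n\Omega)}{n^2}\,\partial_\phi\Big). \tag{10}$$

This field is solenoidal, tangent to the walls, and of size $\lambda(\delta/\rho)^j$ with its derivatives. Direct calculation gives

$$[\Omega\partial_\phi,G]=\Omega\nu\,Y+(\Omega\nu)'\sum_{n\neq0}\frac in(Y_n\Omega)\,\partial_\phi .$$

Since $\Omega\nu=1-\delta^2/\rho^2$, the right side differs from $Y$ by an element of $\lambda\mathcal O_{j+2}$. Brackets with $G$ take $\mathcal O_i$ into $\lambda\mathcal O_{i+j}$. Hence the time-one map of $G$ removes $Y$ at the cost of terms in $\lambda\mathcal O_{j+1}$.

For $j=1,2$ we apply this to the nonaxisymmetric part of the rigid terms only, so that $G$ is rigid too. For $3\le j<N$ we apply it to the whole nonaxisymmetric part. For any fixed $N$, the field $X$ becomes $\bar X+Y$, with $\bar X$ axisymmetric and

$$\bar X=\big(\Omega+O(\lambda\delta)\big)\partial_\phi+\varepsilon W+\lambda\mathcal O_3,\qquad Y\in\lambda\mathcal O_N. \tag{11}$$

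Integrating the radial flux from the axis gives $\bar X$ a stream function $\varepsilon\bar H$, with $\bar H-H=O(\lambda\delta/\rho)$ together with its derivatives. All our changes of variable preserve volume and alter $H$ by $O(\lambda)$.

Choose a small fixed $d$ so that the radial speed of $\bar X$ is at least $c\varepsilon$ wherever $|\Omega|\le2d$ and $|\bar H|\le h_2$. Call $|\Omega|\le d$ the *layer*. Let $\zeta(\Omega)$ be a cutoff equal to one for $|\Omega|\le d/4$ and to zero for $|\Omega|\ge d/2$. We replace $Y$ by the solenoidal field $\zeta Y+\zeta'\sum(i/n)(Y_n\Omega)\partial_\phi$ and absorb the $O(\delta^N)$ difference into $R$.

We can now compute the kick. The surface $\Sigma=\{\Omega=0,\ |\bar H|\le h_2\}$ consists of an equatorial band and two polar caps. Label a particle by the point $y=(h,\chi)$ at which its current $\bar X$-trajectory crosses $\Sigma$, and by $\vartheta$, which is $\delta$ times the time of that crossing. If $A/\varepsilon$ and $B/\varepsilon$ are the angle turned and the time elapsed along $\bar X$ since $\Sigma$, then

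$$h=\bar H,\qquad\chi=\phi-A/\delta^2,\qquad\vartheta=\delta t-B/\delta. \tag{12}$$

In the layer, $A=O(\rho^2)$ and $B=O(\rho)$ with their derivatives. On the caps, norms will refer to coordinates that are smooth at the pole.

The labels are constant under $\bar X$. At fixed $t$, derivatives of the labeling and of its inverse are bounded in the layer by powers of $\rho/\delta$. For large $N$, therefore, $Y$ gives the labels a velocity $O(\lambda\delta^3/\rho^2)$ in $C^4$. Since $|\dot\Omega|\ge c\delta^2$, the time integral of this bound is $O(\lambda)$. A crossing under $\bar X+Y$ thus acts as

$$(y,\vartheta)\mapsto\big(S(y),\vartheta+u(y)\big),\qquad S-\mathrm{id},\ u=O(\lambda)\ \text{in }C^4. \tag{13}$$

Write $S(h,\chi)=(h+\Delta,\chi+\Gamma)$ and fix a large $L$. The region $|\Omega|>L\delta$ contributes $O(\lambda/L)$ to $\Delta$, and so does undoing the transformations (10) at $|\Omega|=L\delta$. In between we use Eqs. (8) and (9) for a time $O(L/\delta)$. There, up to $o(1)$ on the sphere, $z$ is constant and $\phi=\chi-\varepsilon\Omega'H_zt^2/(2r_*^2)$, with $t$ measured from the crossing. Integrating $\dot H$ and then letting $L\to\infty$ gives a Fresnel integral, whence

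$$\Delta=\lambda J\sin(\chi+\chi_0)+o(\lambda),\qquad J^2=\frac{2\pi|b|^2r_*^2|f(r_*)|}{|\Omega'(r_*)|}\,|1-3z^2|(1-z^2). \tag{14}$$

Here $\chi_0$ is constant on each component of $\Sigma$. Because $\Delta/\lambda$ is bounded in $C^4$, the error is $o(\lambda)$ in $C^3$. Its first two $\chi$-derivatives are even $o(\lambda J)$, since $\partial_\chi$ and $J$ both vanish to first order at the poles. Note also that $J\ge c|h|^{1/2}$.

The mean of $\Delta$ is fixed by incompressibility, as in Hamiltonian systems [11]. The map $S$ preserves the flux form $dh\wedge d\chi$. Applying the divergence theorem to the tube of trajectories through a circle of constant $h$ also gives $\oint(h+\Delta)\,d(\chi+\Gamma)=2\pi h$. To first order this says that $\langle\Delta\rangle_\chi=O(\lambda^2)$. That estimate is uniform up to the poles, where $h\,d\chi$ is a smooth form. For $|h|\ge\sigma$, with $\sigma>0$ fixed, the two identities read

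$$\Gamma_\chi=-\Delta_h+O(\lambda^2),\qquad\langle\Delta\rangle_\chi=-\langle\Delta\Gamma_\chi\rangle_\chi=\tfrac12\partial_h\langle\Delta^2\rangle_\chi+O(\lambda^3).$$

For smooth $g$ it follows that

$$\langle g(h+\Delta)-g(h)\rangle_\chi=\tfrac14\lambda^2(J^2g')'+o(\lambda^2)\qquad(|h|\ge\sigma), \tag{15}$$

and that the left side is $O(\lambda^2)$ for all $h$.

Let $z_1<z_2$ be the values of $|z|$ at the two crossings of a torus. Their sum is the $w$ of Eq. (4), and $z_1z_2=w^2-1$. The two values of $|1-3z^2|(1-z^2)$ add up to $(z_2^2-z_1^2)(4-3z_1^2-3z_2^2)=w(3w^2-2)\sqrt{4-3w^2}$. Hence

$$D=\tfrac14\big(J_{\rm band}^2+J_{\rm cap}^2\big). \tag{16}$$

We turn to the flights between crossings. On $|H|\le h_2$ the gradient of $H$ in the $(r,z)$ plane is at least $c|H|$, and the level curves, being algebraic, have bounded length. Outside the layer $A$ and $B$ are integrals, along level curves of $\bar H=H+O(\delta)$, of smooth functions divided by $|\nabla\bar H|$. Each differentiation of such an integral, with respect to the end point or to a perturbation of the stream function, costs a fixed power of $1/|\nabla\bar H|$. For $|h|\ge\lambda^3/4$, therefore, $A$, $B$, and their first three derivatives are $O(\Lambda)$.

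Exchanging the labels of one crossing for those of the next is exactly the twist

$$\mathcal T(h,\chi,\vartheta)=\big(h,\ \chi+\bar\Theta_\pm(h)/\delta^2,\ \vartheta+\bar P_\pm(h)/\delta\big), \tag{17}$$

where the sign is that of $\Omega$ during the flight. Let $\Theta_\pm=\int\Omega\,d\tau$ and $P_\pm=\int d\tau$ along the corresponding part of $H=h$. In the layer the slow radial speed at given $h$ is perturbed by $O(\delta/\rho)$, and the angular velocity by $O(\delta)$. Together with the bounds outside the layer, this gives $\bar\Theta_\pm=\Theta_\pm+O(\Lambda\delta)$ and $\bar P_\pm=P_\pm+O(\Lambda\delta|\ln\delta|)$ in $C^2$.

The twist is automatically nondegenerate. The functions $\Theta_\pm$ are analytic for $0<|h|<h_*$. They diverge as $h\to0$, because the streamline lingers at a wall, where $\Omega\ne0$. Since $r^2dr\,dz=dh\,d\tau$, each is, up to sign, the derivative of the volume of a bounded semialgebraic set depending on $h$. Such volumes have convergent expansions in rational powers and finitely many powers of the logarithm at both ends of the interval [12]. Thus $|\Theta_\pm'|\to\infty$ at $0$, and $\Theta'_\pm$ have finitely many zeros, each of finite order. Let $\mathcal Z$ consist of these zeros and $0$. At distance at least $\lambda^3/2$ from $\mathcal Z$ we have $|\bar\Theta_\pm'|\ge1/\Lambda$.

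It remains to restore $R$, whose $C^1$ size in our metric is $O(\delta^7/\rho)$. By Eq. (12) it gives the labels a velocity $O(\Lambda\delta^5)$. The derivative of position with respect to the labels is $O(\Lambda\rho^2/\delta^2)$, so this velocity is $O(\Lambda\delta^3)$ in $C^1$ as a function of the labels. The same holds near a pole, where its large part is a multiple of the smooth field $\partial_\chi$. A crossing and a flight together last $O(\Lambda/\delta^2)$, and the Lipschitz constant contributed by $Y$ has time integral $O(\lambda)$. By Gronwall's inequality, the evolution between two fixed times, from one entrance of the layer to the next, is

$$(y,\vartheta)\mapsto\mathcal T\big[\big(S(y),\vartheta+u(y)\big)+O(\Lambda\delta)\big], \tag{18}$$

with the error in $C^1$, provided $|h|,|h+\Delta|\ge\lambda^3/2$. This is the precise form of Eq. (1). Its derivation used nothing about $R$ except the $C^1$ bound in space.

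We now show that the phases are almost independent. Call a label $y$ *bad* if

$$|h|<\lambda^3,\qquad\text{or}\qquad\mathrm{dist}(h+\Delta,\mathcal Z)<\lambda^3,\qquad\text{or}\qquad|\Delta_\chi|<\lambda^6,$$

and *good* otherwise. By area preservation, Eq. (14), and the bound $J\ge c|h|^{1/2}$, the $\delta^{1/2}$-neighborhood of the bad set has area $O(\lambda^3)$.

For any $U\subset\Sigma$, let $U'$ be its $\delta^{1/2}$-neighborhood. A particle entering with $y\in U$ spends a time at least $c/\varepsilon$ in a subset of $d/2\le|\Omega|\le d$ of volume $O(\mathrm{area}\,U')$. The density is bounded and the total time is $O(\alpha^{-2})$, so

$$\mathbb E\,\#\{\text{entrances with }y\in U\}\le C\lambda^{-2}\,\mathrm{area}\,U'. \tag{19}$$

In particular, the probability of ever meeting a bad label is $O(\lambda)$.

An *arc* is a $C^1$ curve of particles, seen at a common time at the entrance of the layer, that satisfies

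$$|dh|+|d\vartheta|\le\delta^{1/2}|d\chi| \tag{20}$$

and has $\chi$-length at most $2\pi$. It is *full* if this length is $2\pi$, and *short* otherwise. Up to an error in $L^1$ that we can make as small as we like by decreasing $d$, the initial distribution is a mixture of uniform measures on azimuthal segments of a fixed length outside the layer. These have $dh=d\vartheta=0$, so they reach the layer as arcs.

Within a $\chi$-distance $2\pi\delta$ of a good point of an arc, Eq. (18) gives for the new labels

$$d\chi_{\rm new}=\delta^{-2}\,\bar\Theta'_\pm\,\Delta_\chi\,\big(1+O(\Lambda\delta^{1/2})\big)\,d\chi,\qquad|dh_{\rm new}|+|d\vartheta_{\rm new}|\le\Lambda\delta^{-1}|d\chi|, \tag{21}$$

with $\bar\Theta'_\pm(h+\Delta)$ and $\Delta_\chi$ evaluated at the good point. The image therefore satisfies Eq. (20). It is stretched by at least $1/\delta$, and the stretching is uniform up to a factor $1+O(\Lambda\delta^{1/2})$.

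Starting from the first good point of the arc, cut off the piece whose image has length $2\pi$, or the rest of the arc if that is shorter. Repeat from the next good point. The images are the arcs of the next generation, and at most one of them is short. Points left over are bad, and we discard them. Each step takes a time at least $c/\varepsilon$, so there are $O(\lambda^{-2})$ generations. The density on every arc thus stays uniform in $\chi$ up to a factor $1+O(\Lambda\delta^{1/2})$.

Let $Z_n$ be the sum of probability divided by length over the short arcs of generation $n$. Equation (21) gives

$$Z_{n+1}\le2\delta(Z_n+1),\qquad\text{so}\qquad Z_n\le(2\delta)^nZ_0+4\delta. \tag{22}$$

The probability of lying on a short arc is at most $2\pi Z_n$. Suppose only that $Z_0\le C\delta^{-4/\sqrt\lambda}$. Then, with probability $1-O(\delta/\lambda^2)$, every arc after the first $5/\sqrt\lambda$ is full. Those first steps move $h$ by only $O(\sqrt\lambda)$.

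Part (i) now follows by the martingale method [13]. Let $h_n$ be the value of $h$ at the first point of the particle's $n$th arc. A discarded particle makes one last jump $\Delta$ and is then frozen. Between entrances, $H=h_n+O(\lambda)$. Given the past arcs, the last one being full, the conditional mean of $g(h_{n+1})-g(h_n)$ is the left side of Eq. (15) up to $o(\lambda^2)$.

The increments of $h_n$ are thus $O(\lambda)$, with conditional means $O(\lambda^2)$, and each takes at least $c\lambda^2$ in the time $s$. Burkholder's inequality and Kolmogorov's criterion show that the processes $H_s$ are tight, with continuous limits.

Crossings alternate between the band and a cap. For $|h|\ge\sigma$ a pair of steps lasts $\lambda^2(P+o(1))$ in $s$, and by Eqs. (15) and (16) its conditional means add up to $\lambda^2\big((Dg')'+o(1)\big)$. By Eq. (19), the steps with $|h|<\sigma$ contribute $O(\sigma)$ in expectation to the sum of conditional means. The expected time spent there is $O(\mathrm{vol}\{|H|<2\sigma\})$, and $\mathcal Lg$ is bounded and continuous. Letting $\sigma\to0$, we find that in any limit

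$$g(H_s)-\int_0^s\mathcal Lg(H_{s'})\,ds' \tag{23}$$

is a martingale up to the stopping time, and that the limit spends zero time at $0$.

These properties determine the law. Approximating the scale function $\int dh/D$ and its square by smooth functions shows that, in this scale, the limit is a continuous martingale with quadratic variation $\int2\,ds/(PD)$. It is therefore a time-changed Brownian motion [14]. Since no time is spent at $0$, the clock is recovered by integrating $PD/2$ along the Brownian path. We run the argument up to a level slightly above $h_1$. The diffusion crosses $\pm h_1$ as soon as it reaches it, so the stopped processes converge. This proves (i).

For (ii), we use a trace of noise to recover from an uncontrolled region, in the spirit of Ref. [15]. Write $d\mathbf x=\mathbf v\,dt+\sqrt{2\kappa}\,d\boldsymbol\xi$. With probability tending to one, the Brownian motion obeys $|\boldsymbol\xi|\le\delta^{-2}$ throughout. Given its path, $\mathbf x-\sqrt{2\kappa}\,\boldsymbol\xi$ solves an ordinary differential equation that still has the form (7), since $\kappa\le\delta^{18}$. Good trajectories stay at a distance at least $1/\Lambda$ from the walls and are not reflected. The construction of arcs therefore applies for each such path, while Eq. (19) holds on average over paths.

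Fix $h_0<h_1$, both close to $h_*$. Whenever $|H|$ reaches $h_1$, wait until it returns to $h_0$, and then until the next entrance to the layer. The second wait changes $H$ by $O(\lambda)$. Now restart, using the strong Markov property.

After half a time unit the transition density has $L^2$ norm $O(\kappa^{-3/4})$, by Nash's inequality [16], to which a solenoidal drift contributes nothing. The energy identity then gives an instant in the next half unit at which its gradient has $L^2$ norm $O(\kappa^{-5/4})$. At that instant the density lies within $O(\kappa^{3/4})$, in $L^1$, of a mixture of uniform measures on azimuthal arcs of length of order $\kappa^2$. These arcs are independent of the future noise and have $Z_0=O(\kappa^{-2})\le C\delta^{-4/\sqrt\lambda}$. Hence Eq. (22) and the martingale argument apply again.

Each trip from $h_0$ to $h_1$ takes a time bounded below in probability, so the number of restarts is tight. In the tuned flow $|H|\le h_*$ everywhere, so during a wait $H$ varies by at most $h_*-h_0+o(1)$. As $h_0$ is arbitrary, the unstopped processes are tight. Their limits make (23) a martingale for every $g$ that is constant near each end. By the density bound they spend zero time at $0$ and $\pm h_*$. The same time change now yields reflected Brownian motion, which proves (ii).

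For (iii), the density bound lets us ignore the time spent with $|H|$ near $0$ or $h_*$. On every other circuit, $(r,z)$ follows the slow flow up to $o(1)$. The original azimuth advances by $\langle\omega\rangle T+o(1)$ per period. It therefore equidistributes over long blocks of periods unless $\langle\omega\rangle T/2\pi$ is close to a rational with small denominator. That happens on an arbitrarily small fraction of the circuit, because $\langle\omega\rangle$ is strictly monotone and $r$ is nowhere locally constant along a streamline. Summing over circuits gives Eq. (6) and completes the proof.

Two consequences for tuned flows deserve mention. The first is the existence of the asymptotically space-filling trajectories proposed in Ref. [2], with no noise at all. Fix $\ell>0$, $s>0$, and any blob of fluid of positive volume. Cover the shell by finitely many balls of radius $\ell/2$ centered in it, and take $h_1$ so close to $h_*$ that each ball, and the blob, meets $|H|<h_1$ in positive volume. With positive probability the diffusion spends positive time on tori meeting each ball, before time $s$ and before it is stopped. Apply (i) and (iii) to bump functions on the balls. It follows that *a fraction of the blob bounded away from zero has stroboscopic orbits passing within $\ell$ of every point of the shell by time $s/\alpha^2$.*

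The second is complete mixing. In case (ii) the concentration of a dye converges, weakly in space and in $s$, to $c(H,s)$, where $P\,\partial_sc=\partial_h(D\,\partial_hc)$ with no flux at the ends. The variance of $c$ is at most a quarter of its squared oscillation, and the squared oscillation is at most $\int dh/D\int Dc_h^2\,dh$. So the spectral gap is at least $4/(\int P\,dh\int dh/D)$. Here $\int P\,dh=2(1-\eta^3)/3$, and the integral that occurs in $\int dh/D$ is

$$\int_1^{2/\sqrt3}\frac{(3w^2-1)\,dw}{w(3w^2-2)\sqrt{4-3w^2}}=\frac{\ln(1+\sqrt2)}{2\sqrt2}+\frac{\ln3}8<\frac12 .$$

In the original time, the limiting concentration thus becomes uniform at an exponential rate of at least

$$\frac{3\pi|b|^2r_*^2}{(1-\eta^3)\,|\Omega'(r_*)|}\;\alpha^2. \tag{24}$$

Neither $Re$ nor $\kappa$ appears, and $\kappa$ may be any fixed power $Re^p$ with $p\ge9$. A weaker secondary flow brings particles to the resonance less often but keeps them there longer, and the two effects cancel.

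To summarize, resonance-induced diffusion in this flow follows from the Navier–Stokes equations, with no assumption of random phases, and is governed by Eqs. (4) and (5). The theorem has three limitations. We have not computed $\gamma$, and we do not reach the scaling with jumps of order $\sqrt\varepsilon$ left open in Ref. [8]. We require a single low-order resonance in the gap, whereas the numerical example of Ref. [2] has several. Finally, without molecular diffusion we follow a particle only until it first comes within an arbitrarily small fixed distance of the tori tangent to the resonance, which in the tuned flow are the two central circles of the vortices.

[1] O. Piro and M. Feingold, Phys. Rev. Lett. **61**, 1799 (1988).

[2] J. H. E. Cartwright, M. Feingold, and O. Piro, Phys. Rev. Lett. **75**, 3669 (1995); J. Fluid Mech. **316**, 259 (1996).

[3] T. H. Solomon and I. Mezić, Nature **425**, 376 (2003); see also I. Mezić, Physica D **154**, 51 (2001).

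[4] For a survey see A. I. Neishtadt, Russ. Math. Surv. **69**, 771 (2014). The leading term of Eq. (14) is an instance of the classical scattering formula.

[5] D. L. Vainchtein, A. I. Neishtadt, and I. Mezić, Chaos **16**, 043123 (2006).

[6] D. L. Vainchtein, J. Widloski, and R. O. Grigoriev, Phys. Rev. Lett. **99**, 094501 (2007); Phys. Rev. E **78**, 026302 (2008). The idea of tuning the resonance to mix a whole cell is theirs.

[7] D. Dolgopyat, *Repulsion from Resonances*, Mém. Soc. Math. Fr. **128** (2012).

[8] A. Blumenthal, J. De Simoi, and K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.

[9] D. Dolgopyat, B. Fayad, and A. Okunev, *Long-time stochasticity for periodic iterations of random surface maps*, arXiv:2610.42083.

[10] For the model of Ref. [2], Eq. (7) is Taylor's formula in $\alpha$. For Eq. (2), let $\mathbf v_0$ be the Stokes flow and solve $\nabla^2\mathbf v_j-\nabla p_j=\partial_t\mathbf v_{j-1}+\sum_{i<j}\mathbf v_i\cdot\nabla\mathbf v_{j-1-i}$ for solenoidal $\mathbf v_j$ vanishing on the walls. These problems commute with rotations, which gives the bound on the harmonics. The sum $\sum_{j\le3}\varepsilon^j\mathbf v_j$ leaves a residual $O(\varepsilon^4)$. The periodic correction solves $\mathbf v'(t)=\int_0^\infty e^{-t'\mathcal A}\mathbf F(t-\varepsilon t')\,dt'$, where $\mathcal A$ is the Stokes operator and $\mathbf F$ consists of the projected residual and $\varepsilon$ times the advection terms containing $\mathbf v'$. In $L^6$ one has $\|\mathcal A^{7/8}e^{-t\mathcal A}\|\le Ct^{-7/8}e^{-ct}$, and the domain of $\mathcal A^{7/8}$ embeds in $C^1$; see Y. Giga, Math. Z. **178**, 297 (1981), and Arch. Ration. Mech. Anal. **89**, 251 (1985). Contraction gives $\mathbf v'=O(\varepsilon^4)$ in $C^1$, uniformly in $t$ and $\alpha$.

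[11] This relation between drift and diffusion goes back to Landau; see A. J. Lichtenberg and M. A. Lieberman, *Regular and Chaotic Dynamics* (Springer, New York, 1992).

[12] The finite volumes of the members of a globally subanalytic family are given by a polynomial in globally subanalytic functions of the parameter and their logarithms: J.-M. Lion and J.-P. Rolin, Ann. Inst. Fourier **48**, 755 (1998); G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000). Such functions of one variable have convergent Puiseux expansions.

[13] For its combination with standard pairs see J. De Simoi and C. Liverani, *The martingale approach after Varadhan and Dolgopyat*, Proc. Sympos. Pure Math. **89** (2015).

[14] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, Berlin, 1999), Chaps. V and VII.

[15] A. Blumenthal, J. Xue, and L.-S. Young, Ann. of Math. **185**, 285 (2017).

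[16] J. Nash, Amer. J. Math. **80**, 931 (1958). On the shell it reads $\|c\|_2^{10/3}\le C\|\nabla c\|_2^2\,\|c\|_1^{4/3}$ for $c$ of zero mean.
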